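\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\i}{\mathrm{i}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\tod}{\overset{\mathcal D}{\to}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}

\title{The central limit problem for the thinned Circular Unitary Ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find all limit laws of linear statistics of the thinned Circular Unitary Ensemble. The test function is only assumed to be measurable. It may depend on the size of the matrix in an arbitrary way, and so may the thinning parameter and the centering. We give an explicit criterion for tightness and prove that the limits are exactly the sums of an infinitely divisible variable and independent additive functionals of marked sine processes. When every microscopic arc is negligible the latter are absent, and we obtain necessary and sufficient conditions for convergence. For a fixed mesoscopic test function, the transition found by Berggren and Duits takes place if and only if the function is in $H^{1/2}$. The results extend to the sine process and to the bulk of unitary ensembles. The proofs rest on inequalities for Toeplitz determinants with contractive symbols and on a lifting argument for circle-valued maps.
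\end{abstract}

\section{Introduction and statement of results}

Let $\e^{\i\theta_1},\dots,\e^{\i\theta_n}$ be the spectrum of a Haar distributed $n\times n$ unitary matrix (the CUE). The points $x_l=n\theta_l/2\pi$ have unit density on $\TT_n=\RR/n\mathbb Z$, which we identify with $[-n/2,n/2)$. To thin them, we attach independent uniform variables $\omega_l\in[0,1]$ to the points and keep $x_l$ only if $\omega_l\le\gamma$. For a measurable $h:\TT_n\to\RR$, the linear statistic of the thinned process is
\[
X_n^{(\gamma)}(h)=\sum_l h(x_l)\1_{\omega_l\le\gamma}.
\]
Our aim is to describe the limits in distribution of $X_n^{(\gamma_n)}(h_n)-c_n$ for \emph{arbitrary} sequences $h_n$, $\gamma_n$ and $c_n$. For sums of independent variables this is the classical central limit problem \cite{GK}.

Thinning entered random matrix theory with Bohigas and Pato \cite{BP}, as a model for missing levels. Gap probabilities of thinned ensembles were studied in \cite{BDIK,CC}, and linear statistics by Berggren and Duits \cite{BD}. For square integrable $h$ one has
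\begin{equation}\label{eq:varthin}
\Var X_n^{(\gamma)}(h)=\gamma(1-\gamma)\int h^2\d x+\gamma^2[h]_n^2,
\end{equation}
where
\[
[h]_n^2=\frac12\iint|h(x)-h(y)|^2K_n(x-y)^2\d x\d y,\qquad K_n(x)=\frac{\sin\pi x}{n\sin(\pi x/n)}.
\]
Berggren and Duits take $h_n=f(\cdot/L_n)$, with $f$ fixed and compactly supported, $L_n$ a multiple of $n^\alpha$ and $1-\gamma_n$ a multiple of $n^{-\delta}$. Suppose that $f\in H^{1/2}$, that is,
\[
\sigma_f^2=\frac1{4\pi^2}\iint_{\RR^2}\frac{|f(x)-f(y)|^2}{|x-y|^2}\d x\d y<\infty.
\]
They show that Soshnikov's Central Limit Theorem (CLT) for the CUE \cite{So1} survives if $\alpha<\delta$, and that a CLT of classical type holds if $\alpha>\delta$. On the critical line $L_n(1-\gamma_n)=\kappa$, and for $f\in H^{1/2+\eps}$, they obtain the infinitely divisible limit given by
\begin{equation}\label{eq:L}
\E\,\e^{\i t\mathcal L_{f,\kappa}}=\exp\Big(-\frac{t^2}2\sigma_f^2+\kappa\int_\RR\big(\e^{-\i tf}-1+\i tf\big)\d x\Big).
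\end{equation}
Lambert \cite{La2} proved the same transition for unitary ensembles and $f\in C_c^2$, and an analogue for planar Coulomb gases. Without thinning, CLTs for rougher or $n$-dependent test functions are studied in \cite{DE,So2,DJ,BrD}. These works give sufficient conditions for a particular limit. For the spherical ensemble, non-Gaussian limits caused by singular test functions were found in \cite{CGX}, where the classification of such fluctuations is mentioned as open.

We first state what our results say in the setting of \cite{BD}.

\begin{theorem}\label{th:fixed}
Let $f:\RR\to\RR$ be measurable with compact support. Let $L_n\to\infty$ with $L_n=o(n)$, and set $X_n=X_n^{(\gamma_n)}(f(\cdot/L_n))$.
\begin{enumerate}
\item Suppose that $L_n(1-\gamma_n)\to\kappa\in[0,\infty)$. Then $X_n-c_n$ is tight for some constants $c_n$ if and only if $f\in H^{1/2}$. In that case $X_n-\gamma_nL_n\int f\tod\mathcal L_{f,\kappa}$.
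\item Suppose that $s_n^2=L_n\gamma_n(1-\gamma_n)\to\infty$ and $f\in H^{1/2}$. Then $s_n^{-1}(X_n-\gamma_nL_n\int f)\tod\mathcal N(0,\int f^2)$.
\end{enumerate}
\end{theorem}

The new points here are the removal of $\eps$ and the necessity of $H^{1/2}$. The latter cannot be read off from \eqref{eq:varthin}, since a tight sequence need not have bounded variance.

The general result needs some notation. We allow $n=\infty$, in which case $\TT_\infty=\RR$, $K_\infty(x)=\sin(\pi x)/\pi x$, and the $x_l$ form the sine process. A \emph{marking} is a measurable real function $Y$ of $\xi=(x,\omega)\in\TT_n\times[0,1]$. We write
\[
S(Y)=\sum_lY(x_l,\omega_l),\quad \bar S=S-\E S,\quad \langle Y\rangle=\int Y\d\xi,\quad Y_*(x)=\int_0^1Y\d\omega .
\]
Thinning is the case $Y=h(x)\1_{\omega\le\gamma}$. With $\tau(u)=\max(-1,\min(u,1))$, define
\[
T_Y(t)=\iint\tau\big(tY(\xi)-tY(\xi')\big)^2K_n(x-x')^2\d\xi\d\xi'.
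\]
For thinning this is a truncated form of \eqref{eq:varthin}:
\[
T_Y(t)=2\gamma(1-\gamma)\int\tau(th)^2\d x+\gamma^2\iint\tau\big(th(x)-th(y)\big)^2K_n(x-y)^2\d x\d y.
\]

A \emph{pair} $(b,Z)$ consists of a real function $b$ of $x$ and a marking $Z$ such that
\[
\M(b,Z)=[b]_n^2+\langle\tau(Z)^2\rangle<\infty.
\]
To a pair we attach a random variable and a truncated variance,
\[
W(b,Z)=\bar S\big(b+\tau(Z)\big)+S\big(Z-\tau(Z)\big),\qquad V(b,Z)=\Var\bar S\big(b+\tau(Z)\big),
\]
and the L\'evy measure $\Lambda(Z)$, which is the image of $\d\xi$ under $Z$ restricted to $\RR\setminus\{0\}$. For finite $n$ we have $W(b,Z)=S(b+Z)-\langle b+\tau(Z)\rangle$. For $n=\infty$ the centered sum is defined by continuity, see Section~\ref{sec:dpp}.

Every marking $Y$ of a finite circle gives rise to a pair. Cut $\TT_n$ into the \emph{cells} $I_k=[k/4,(k+1)/4)$. Let $b$ be equal on $I_k$ to a median of $Y$ on $I_k\times[0,1]$, and put $Z=Y-b$. We call this the \emph{median decomposition} of $Y$.

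Finally, for $V\in\RR$ and a L\'evy measure $\Lambda$, let
\[
\Psi_{V,\Lambda}(t)=-\frac{t^2}2V+\int\Big(\e^{\i tu}-1-\i t\tau(u)+\frac{t^2}2\tau(u)^2\Big)\Lambda(\mathrm du).
\]
If $V\ge\int\tau^2\d\Lambda$, then $\exp\Psi_{V,\Lambda}$ is the characteristic function of an infinitely divisible variable $\mathcal I(V,\Lambda)$. Every infinitely divisible law is a shift of exactly one of these. We write $\Lambda_n\to\Lambda$ if $\int F\d\Lambda_n\to\int F\d\Lambda$ for all bounded continuous $F$ that vanish near $0$.

The following is our main result.

\begin{theorem}\label{th:main}
Let $Y_n$ be arbitrary markings of $\TT_n$, with median decompositions $(b_n,Z_n)$, and put $c_n=\langle b_n+\tau(Z_n)\rangle$.
\begin{enumerate}
\item There are constants $c_n'$ for which $S(Y_n)-c_n'$ is tight if and only if
\begin{equation}\label{eq:tight}
\lim_{t\downarrow0}\sup_nT_{Y_n}(t)=0.
\end{equation}
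In that case $S(Y_n)-c_n$ is tight.
\item Assume \eqref{eq:tight}. Then every subsequence has a further subsequence along which $V(b_n,Z_n)\to V$, $\Lambda(Z_n)\to\Lambda$ and
\begin{equation}\label{eq:limit}
S(Y_n)-c_n\tod\mathcal I(V',\Lambda')+\sum_jW(b^j,Z^j).
\end{equation}
The terms on the right are independent. The $(b^j,Z^j)$ are finitely or countably many pairs on $\RR$ with $\sum_j\M(b^j,Z^j)<\infty$. They are the local limits of $(b_n,Z_n)$ around points whose mutual distances diverge, and
\[
V'=V-\sum_jV(b^j,Z^j),\qquad\Lambda'=\Lambda-\sum_j\Lambda(Z^j).
\]
\item Conversely, let $\gamma_n\to1$. For every infinitely divisible $\mathcal I$ and all pairs on $\RR$ with $\sum_j\M(b^j,Z^j)<\infty$, the independent sum $\mathcal I+\sum_jW(b^j,Z^j)$ is the limit in distribution of $X_n^{(\gamma_n)}(h_n)-c_n'$ for suitable $h_n$ and $c_n'$.
\end{enumerate}
\end{theorem}

For independent summands, infinite divisibility comes from assuming that each summand is negligible. Here the role of a summand is played by a microscopic arc. We call $(Y_n)$ \emph{locally negligible} if
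\begin{equation}\label{eq:negl}
\sup_{|I|=1/2}\ \iint_{x,x'\in I}\tau\big(Y_n(\xi)-Y_n(\xi')\big)^2\d\xi\d\xi'\to0,
\end{equation}
where the supremum is over arcs. For thinned statistics this is automatic if $\gamma_n\to0$.

\begin{theorem}\label{th:crit}
Let $(Y_n)$ be locally negligible. Then $S(Y_n)-c_n'$ converges in distribution for some constants $c_n'$ if and only if $V(b_n,Z_n)$ has a finite limit $V$ and $\Lambda(Z_n)$ converges to a L\'evy measure $\Lambda$. In that case $S(Y_n)-c_n\tod\mathcal I(V,\Lambda)$.
\end{theorem}

For thinning, $\Lambda(Z_n)$ is the image of $(1-\gamma_n)\d x$ under $-b_n$ plus the image of $\gamma_n\d x$ under $h_n-b_n$. The first part records the deleted points and gives the jumps in \eqref{eq:L}. The second records narrow peaks of $h_n$, and is present even without thinning.

\begin{rem}
The terms $W$ in \eqref{eq:limit} already occur for a fixed test function. Let $f(x)=|x|^{-p}\chi(x)$, where $0<p<1/2$ and $\chi\in C_c^\infty$ equals $1$ near $0$. If $(1-\gamma_n)L_n^{1-2p}\to\kappa\in(0,\infty)$, then, with independent terms,
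\begin{equation}\label{eq:example}
L_n^{-p}(X_n-\E X_n)\tod W(|x|^{-p},0)+\mathcal N\Big(0,\kappa\int f^2\Big).
\end{equation}
So the critical line moves to $\delta=(1-2p)\alpha$, and it is now the thinning that supplies the Gaussian term.
\end{rem}

These statements are proved in Section~\ref{sec:CUE}. We use no Riemann--Hilbert analysis there. The main step is to show that tightness alone forces $[b_n]_n$ to be bounded. For this we use a lifting argument from the theory of circle-valued Sobolev maps \cite{BN,BBM}. We then split the statistic into low frequencies, microscopic windows and a diffuse remainder, and prove that these are asymptotically independent. Factorizations of this kind go back to Basor's localization theorem \cite{Ba}, and a separation of low and high frequencies for $n$-dependent symbols is due to Duits and Johansson \cite{DJ}. The windows are selected as in the concentration-compactness method \cite{Li}.

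The classification is not special to the CUE. Consider $n\times n$ Hermitian matrices with density proportional to $\exp(-n\Tr\mathcal V(H))$. We assume that $\mathcal V$ is real analytic, that $\mathcal V(\lambda)/\log(1+\lambda^2)\to\infty$ as $|\lambda|\to\infty$, and that $\mathcal V$ is regular in the sense of \cite{DKMVZ}. The equilibrium density $\psi$ may live on several intervals. Fix $\lambda_0$ with $\psi(\lambda_0)>0$ and put $F(\lambda)=\int_{\lambda_0}^\lambda\psi$. The \emph{unfolded} eigenvalues are $x_l=nF(\lambda_l)$.

\begin{theorem}\label{th:univ}
Let $r_n=o(n)$ and consider markings $Y_n$ that vanish for $|x|>r_n$. Then Theorems \ref{th:fixed}--\ref{th:crit} remain true, with all constants and limits computed as for the CUE, if $S(Y_n)$ is summed over the sine process or over the unfolded eigenvalues. In part 3 of Theorem~\ref{th:main} one can take $r_n=n^{2/3}$.
\end{theorem}

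For the sine process $n$ is only an index, so this covers all sequences of compactly supported test functions. We do not obtain rates of convergence, and we do not treat spectral edges or $\beta\neq2$.

\subsubsection*{Overview of the rest of the paper}
Section~\ref{sec:pre} collects facts on linear statistics and proves the inequalities for Toeplitz determinants. Section~\ref{sec:CUE} deals with the CUE. In Section~\ref{sec:univ} we deduce Theorem~\ref{th:univ} by comparing kernels.

\section{Preliminaries}\label{sec:pre}

We write $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ for the operator, Hilbert--Schmidt and trace norms, and identify functions with multiplication operators. Constants $C$ never depend on $n$.

\subsection{Determinantal point processes and linear statistics}\label{sec:dpp}

For $n\le\infty$ the $x_l$ form a determinantal process with kernel $K_n(x-y)$. We have $\int K_n^2=1$ and
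\begin{equation}\label{eq:K}
K_n(x)^2\le\min\Big(1,\frac1{4x^2}\Big)\ \text{ for }|x|\le\frac n2,\qquad K_n(x)^2\ge\frac4{\pi^2}\ \text{ for }|x|\le\frac12.
\end{equation}
For a square integrable marking,
\begin{align}
\Var S(Y)&=\langle Y^2\rangle-\iint Y_*(x)Y_*(y)K_n(x-y)^2\d x\d y\notag\\
&=\langle(Y-Y_*)^2\rangle+[Y_*]_n^2\le\langle Y^2\rangle.\label{eq:var}
\end{align}
For finite $n$, the kernel is conjugate by a phase to that of the orthogonal projection $P$ of $L^2(\TT_n)$ onto the span of $\e^{2\pi\i kx/n}$, $0\le k<n$. Put $Q=I-P$ and $\hat g(k)=\frac1n\int g(x)\e^{-2\pi\i kx/n}\d x$. Then $\|gP\|_2=\|g\|_{L^2}$ and
\begin{equation}\label{eq:fourier}
\begin{aligned}
[g]_n^2&=\|QgP\|_2^2=\sum_k\min(|k|,n)|\hat g(k)|^2\le\|g\|_{L^2}^2,\\
\|g\|_{1/2}^2&:=\sum_k|k||\hat g(k)|^2\le[g]_n^2+\|g'\|_{L^2}^2.
\end{aligned}
\end{equation}

Let $A_Rb(x)=\frac1{2R}\int_{-R}^Rb(x+s)\d s$. If $R\ge1$ and $[b]_n<\infty$, then
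\begin{equation}\label{eq:AR}
\|b-A_Rb\|_{L^2}\le CR[b]_n,\qquad[A_Rb]_n\le[b]_n,\qquad\lim_{R\to\infty}[A_Rb]_\infty=0,
\end{equation}
the last statement being for $n=\infty$. Indeed, $\Delta(s)=\|b(\cdot+s)-b\|_{L^2}$ is subadditive, and $\int_{|s|\le1/2}\Delta^2\le C[b]_n^2$ by \eqref{eq:K}. Hence $\Delta(s)\le C(1+|s|)[b]_n$, which gives the first bound. Next, $A_Rb(x)-A_Rb(y)$ is an average of diagonal translates of $b(x)-b(y)$, and these translations are isometries of $L^2(K_n(x-y)^2\d x\d y)$. This gives the second bound. For $n=\infty$ such averages tend to zero for compactly supported functions of $(x,y)$, hence for all elements of this space.

We can now define $W$ for the sine process, by a standard regularization (cf.\ \cite{Bu}). By \eqref{eq:var}, $\bar S$ extends continuously from compactly supported to all square integrable markings. By \eqref{eq:AR}, the limit $\bar S(b)=\lim_R\bar S(b-A_Rb)$ exists in mean square and has variance $[b]_\infty^2$. The sum $S(Z-\tau(Z))$ is finite, since the expected number of its nonzero terms is at most $\langle\tau(Z)^2\rangle$. For all $n\le\infty$, and independent terms in the sum, it follows that
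\begin{equation}\label{eq:basic}
V(b,Z)\le2\M(b,Z),\qquad\E\,\tau\Big(\sum_jW(b^j,Z^j)\Big)^2\le3\sum_j\M(b^j,Z^j).
\end{equation}
In particular, the series in \eqref{eq:limit} converges.

\begin{lemma}\label{lem:local}
Let $Y_n$ and $Y$ be markings of $\TT_n$ and $\RR$ that vanish outside a fixed bounded interval $I$. If $(\e^{\i tY_n})_*\to(\e^{\i tY})_*$ weak$^*$ in $L^\infty(I)$ for every $t$, then $S(Y_n)\tod S(Y)$.
\end{lemma}
\begin{proof}
With $v_n=(\e^{\i tY_n})_*-1$ we have
\[
\E\,\e^{\i tS(Y_n)}=\sum_{m\ge0}\frac1{m!}\int_{I^m}\det\big(K_n(x_j-x_k)\big)_{j,k=1}^m\prod_{j=1}^mv_n(x_j)\d x_j.
\]
The determinants converge uniformly and the products converge weak$^*$, so every term converges. By Hadamard's inequality the $m$-th term is at most $(2|I|)^m/m!$ in modulus.
\end{proof}

We also use the theorem of Diaconis and Evans \cite[Th.~2.1]{DE}. It states that a monomial of weighted degree at most $n$ in the traces $\Tr U^k$ and their conjugates has the same expectation as for independent centered complex Gaussians of variances $k$. Thus, if $\ell$ is a real trigonometric polynomial of degree $N$ on $\TT_n$, the moments of $\bar S(\ell)$ up to order $n/N$ are those of $\mathcal N(0,[\ell]_n^2)$. Consequently,
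\begin{equation}\label{eq:DE}
\deg\ell_n=o(n),\quad[\ell_n]_n\to\sigma\qquad\Longrightarrow\qquad\bar S(\ell_n)\tod\mathcal N(0,\sigma^2).
\end{equation}

\subsection{Toeplitz determinants with contractive symbols}

Let $D_n(a)$ be the determinant of $PaP$ on the range of $P$. Heine's identity gives
\[
\E\,\e^{\i tS(Y)}=D_n(a),\qquad a=(\e^{\i tY})_*.
\]
Since $|a|\le1$, the matrix $PaP$ is a contraction. For this $a$ put
\begin{align}
\mathcal E_Y(t)=n-\|PaP\|_2^2&=\iint\big(1-\cos(tY(\xi)-tY(\xi'))\big)K_n(x-x')^2\d\xi\d\xi'\notag\\
&=\int(1-|a|^2)\d x+[a]_n^2.\label{eq:E}
\end{align}
If $s_j\in[0,1]$ are the singular values of $PaP$, then $|D_n(a)|^2=\prod s_j^2$ and $\mathcal E_Y(t)=\sum(1-s_j^2)$. Hence
\begin{equation}\label{eq:modulus}
1-\mathcal E_Y(t)\le\big|\E\,\e^{\i tS(Y)}\big|^2\le\e^{-\mathcal E_Y(t)}.
\end{equation}
From $1-\cos u\le2\tau(u)^2\le C(1-\sin u/u)$ we also get
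\begin{equation}\label{eq:ET}
\mathcal E_Y(t)\le2T_Y(t)\le\frac Ct\int_0^t\mathcal E_Y(s)\d s.
\end{equation}

The next lemma is the source of all independence in \eqref{eq:limit}.

\begin{lemma}\label{lem:dec}
Let $|a_1|,|a_2|\le1$ on $\TT_n$ and put $\Theta=|D_n(a_1a_2)-D_n(a_1)D_n(a_2)|$.
\begin{enumerate}
\item If $a_1=1$ outside an arc $I$ and $a_2=1$ within distance $d\ge1$ of $I$, then $\Theta\le C|I|d^{-1/2}$.
\item If $a_1=\e^{\i\ell}$, where $\ell$ is a real trigonometric polynomial of degree at most $N$ and $1\le N\le n$, then $\Theta\le C[\ell]_n\|a_2-1\|_{L^2}(N/n)^{1/4}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The adjugate of a contraction is a contraction. Differentiating the determinant along a segment therefore gives $|\det A-\det B|\le\|A-B\|_1$ for contractions $A$ and $B$. With $v_j=a_j-1$ we obtain
\[
\Theta\le\|Pa_1a_2P-Pa_1Pa_2P\|_1=\|Pa_1Qv_2P\|_1=\|Pv_1Qv_2P\|_1.
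\]
In the first case $v_1v_2=0$, so by \eqref{eq:K},
\[
\Theta\le\|Pv_1Pv_2P\|_1\le\|Pv_1\|_2\|\1_IPv_2\|_2\le C|I|^{1/2}(|I|/d)^{1/2}.
\]
In the second case let $m=\lceil\sqrt{Nn}\,\rceil$, and let $\Pi\le Q$ be the projection onto the frequencies in $[-m,0)\cup[n,n+m)$. Then $\|\Pi v_2\|_2^2=\frac{2m}n\|v_2\|_{L^2}^2$ and $\|Pa_1\Pi\|_2\le[a_1]_n\le[\ell]_n$. Since $|a_1'|=|\ell'|$,
\[
\|Pa_1(Q-\Pi)\|_2^2\le\sum_{|k|>m}|k||\hat a_1(k)|^2\le\frac1m\sum_kk^2|\hat\ell(k)|^2\le\frac Nm[\ell]_n^2.
\]
Writing $Q=\Pi+(Q-\Pi)$, we find $\Theta\le[\ell]_n\|v_2\|_{L^2}\big(\sqrt{2m/n}+\sqrt{N/m}\big)$.
\end{proof}

\section{Proof of Theorems \ref{th:fixed}, \ref{th:main} and \ref{th:crit}}\label{sec:CUE}

\subsection{Approximation by the local median}

The quantity $T_Y$ does not distinguish large differences of $Y$ from differences of order one. We show that, when it is small, it nevertheless controls the untruncated seminorm of the median.

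\begin{lemma}\label{lem:median}
There are absolute constants $C,\eps_0>0$ with the following property. Let $(b,Z)$ be the median decomposition of a marking $Y$ of $\TT_n$. Let $\beta_k$ be the value of $b$ on $I_k$, and let $\tilde b$ be the piecewise linear interpolation of the values $\tilde b(k/4)=\beta_k$. Then, for $t>0$,
\begin{equation}\label{eq:med1}
\langle\tau(tZ)^2\rangle+\sum_k\tau(t\beta_{k+1}-t\beta_k)^2\le CT_Y(t).
\end{equation}
If moreover $T_Y(t)\le\eps_0$, then
\begin{equation}\label{eq:med2}
[b]_n^2+\|\tilde b\|_{1/2}^2+\|b-\tilde b\|_{L^2}^2+\sum_k(\beta_{k+1}-\beta_k)^2\le Ct^{-2}T_Y(t).
\end{equation}
\end{lemma}
\begin{proof}
Replacing $Y$ by $tY$, we may take $t=1$. Write $T=T_Y(1)$. Let $\eta,\eta',\eta''$ be the values of $Y$ at independent uniform points, the first two in $I_k\times[0,1]$ and the third in $I_{k+1}\times[0,1]$. By the definition of a median,
\[
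\mathbb P(|\eta-\beta_k|>s)\le2\,\mathbb P(|\eta-\eta'|>s),\qquad\mathbb P(|\eta-\eta''|\ge|\beta_{k+1}-\beta_k|)\ge\tfrac14.
\]
Therefore
\begin{equation}\label{eq:cell}
\int_{I_k}(\tau(Z)^2)_*\d x+\tau(\beta_{k+1}-\beta_k)^2\le C\iint_{x,x'\in I_k\cup I_{k+1}}\tau\big(Y(\xi)-Y(\xi')\big)^2\d\xi\d\xi'.
\end{equation}
Summing over $k$ and using the lower bound in \eqref{eq:K} gives \eqref{eq:med1}.

Now let $T\le\eps_0$. For small $\eps_0$ no jump of $b$ is truncated in \eqref{eq:med1}. So $\sum(\beta_{k+1}-\beta_k)^2$, $\|b-\tilde b\|_{L^2}^2$ and $\|\tilde b'\|_{L^2}^2$ are at most $CT$. Put $u=\e^{\i\tilde b}$ and $a=(\e^{\i Y})_*$. Then $|u-a|\le|\tilde b-b|+2|\tau(Z)|_*$, so $\|u-a\|_{L^2}^2\le CT$. Also $[a]_n^2\le2T$ by \eqref{eq:E} and \eqref{eq:ET}. By \eqref{eq:fourier}, and after decreasing $\eps_0$,
\[
\|u\|_{1/2}^2\le[u]_n^2+\|\tilde b'\|_{L^2}^2\le CT\le\tfrac12.
\]

View $u$ as a function on the unit circle and let $U$ be its harmonic extension to the disc, so that $\int|\nabla U|^2=2\pi\|u\|_{1/2}^2$. Since $|u|=1$,
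\[
1-|U(0)|^2=\sum_{k\ne0}|\hat u(k)|^2\le\|u\|_{1/2}^2\le\tfrac12.
\]
The Dirichlet integral is M\"obius invariant, so $|U|^2\ge1/2$ at every point of the disc. Hence $U=|U|\e^{\i\Phi}$, where $\Phi$ is continuous on the closed disc, smooth inside, and $|\nabla\Phi|^2\le2|\nabla U|^2$. On the boundary $\Phi-\tilde b$ is continuous with values in $2\pi\mathbb Z$, hence constant. Dirichlet's principle gives $\|\tilde b\|_{1/2}^2\le2\|u\|_{1/2}^2\le CT$. Finally, $[b]_n\le\|\tilde b\|_{1/2}+\|b-\tilde b\|_{L^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}, part 1]
A sequence of random variables can be made tight by shifts if and only if its symmetrizations are tight. This holds if and only if the squared moduli of its characteristic functions tend to $1$ as $t\to0$, uniformly in $n$. By \eqref{eq:modulus} and \eqref{eq:ET}, that is equivalent to \eqref{eq:tight}.

Assume \eqref{eq:tight}. Apply Lemma~\ref{lem:median} with a fixed $t\le1$ for which $\sup_nT_{Y_n}(t)\le\eps_0$, and apply \eqref{eq:med1} with $t=1/M$. This gives
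\begin{equation}\label{eq:bounds}
\M(b_n,Z_n)+\sum_k(\beta_{n,k+1}-\beta_{n,k})^2\le C,\qquad\lim_{M\to\infty}\sup_n\langle\1_{|Z_n|>M}\rangle=0.
\end{equation}
Hence $\bar S(b_n+\tau(Z_n))$ has bounded variance. In $S(Z_n-\tau(Z_n))$, the number of nonzero terms and the largest modulus of a term are both tight. So $S(Y_n)-c_n=W(b_n,Z_n)$ is tight.
\end{proof}

\subsection{Asymptotic behavior of the characteristic function}

We start with pairs that are spread out in space.

\begin{lemma}\label{lem:diffuse}
Let $(g_n,Z_n)$ be pairs on $\TT_n$ and put $e_n=g_n^2+(\tau(Z_n)^2)_*$. Suppose that $\int e_n\le C$, $\|g_n\|_\infty\to0$ and $\max_k\int_{I_k}e_n\to0$. Then, for every $t$,
\[
\E\,\e^{\i tW(g_n,Z_n)}=\exp\Psi_{V(g_n,Z_n),\Lambda(Z_n)}(t)+o(1).
\]
\end{lemma}
\begin{proof}
We drop the index $n$ on the functions. Put $G=g+\tau(Z)$ and $v=(\e^{\i t(g+Z)})_*-1$. For $|g|\le1$ and all real $z$,
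\begin{equation}\label{eq:taylor}
\big|\e^{\i t(g+z)}-1-\i t(g+\tau(z))\big|\le C\big(g^2+\tau(z)^2\big).
\end{equation}
Hence $v=\i tG_*+r$ with $|r|\le Ce$. We also have $|v|+|G_*|\le C\sqrt e$.

For $\phi$ in the range of $P$ we have $\|\phi'\|_{L^2}\le2\pi\|\phi\|_{L^2}$, and so $\sum_k\sup_{I_k}|\phi|^2\le C\|\phi\|_{L^2}^2$. Therefore $\|vP\|^2\le C\max_k\int_{I_k}e\to0$, while $\|vP\|_2^2\le C$. Expanding the logarithm of $\det(I+PvP)$ gives
\[
\log D_n(1+v)=\int v\d x-\frac12\iint v(x)v(y)K_n(x-y)^2\d x\d y+o(1).
\]
By \eqref{eq:K}, $\sup_x\int\sqrt{e(y)}K_n(x-y)^2\d y\to0$. Since $\int|r|\le C$, we may replace $v$ by $\i tG_*$ in the double integral. By \eqref{eq:var} that integral is then $-t^2(\langle G^2\rangle-V(g,Z))$. As $\E\,\e^{\i tW(g,Z)}=\e^{-\i t\langle G\rangle}D_n(1+v)$, we obtain
\[
\log\E\,\e^{\i tW(g,Z)}=-\frac{t^2}2V(g,Z)+\Big\langle\e^{\i t(g+Z)}-1-\i tG+\frac{t^2}2G^2\Big\rangle+o(1).
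\]
The $g$-derivative of the integrand is bounded by means of \eqref{eq:taylor}. So setting $g=0$ in the bracket changes it by $O(\|g\|_\infty\int e)=o(1)$. What remains is $\Psi_{V(g,Z),\Lambda(Z)}(t)$, which is bounded in $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}, part 2]
We pass to subsequences without changing notation. By \eqref{eq:bounds}, the measures $\tau^2\Lambda(Z_n)$ are bounded and tight. We may thus assume that $V(b_n,Z_n)\to V$, that $\Lambda(Z_n)\to\Lambda$, and that $V(b_n-A_Rb_n,Z_n)\to V_R$ for every integer $R\ge1$.

STEP 1. \emph{Local limits.} Give the cell $I_k$ the weight
\[
(\beta_{n,k+1}-\beta_{n,k})^2+\int_{I_k}(\tau(Z_n)^2)_*\d x.
\]
Let $z_{n,m}$ be the left endpoint of the $m$-th heaviest cell. By \eqref{eq:bounds} its weight is at most $C/m$. We may assume that, for all $m$ and $m'$, the distance between $z_{n,m}$ and $z_{n,m'}$ either stays bounded or tends to infinity. Boundedness is an equivalence relation. Choose one sequence in each class and call these $y_{n,1},y_{n,2},\dots$; the list may be finite. Then:
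\begin{itemize}
\item[$(\ast)$] If $d_n,J_n\to\infty$, the largest weight of a cell at distance at least $d_n$ from all $y_{n,j}$ with $j\le J_n$ tends to zero.
\end{itemize}
Indeed, for every $m$ such cells are eventually not among the $m$ heaviest.

The jumps of $b_n$ are bounded. So we may assume that, for every $j$, the step functions $b_n(y_{n,j}+\cdot)-b_n(y_{n,j})$ converge locally uniformly to a function $b^j$. Consider next the image of $\d\xi$ under $(x,\omega)\mapsto(x,Z_n(y_{n,j}+x,\omega))$. By \eqref{eq:bounds} these measures are tight over every bounded range of $x$, so we may assume that they converge there. The first marginal is always Lebesgue measure. Letting $Z^j(x,\cdot)$ be the conditional quantile function of the limit, we get
\begin{equation}\label{eq:young}
\phi(Z_n)_*(y_{n,j}+\cdot)\to\phi(Z^j)_*\quad\text{weak}^*\text{ on bounded intervals}
\end{equation}
for every bounded continuous $\phi$. The distances between the $y_{n,j}$ diverge and $K_n\to K_\infty$ locally uniformly. Fatou's lemma therefore gives
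\[
\sum_j\M(b^j,Z^j)\le\sup_n\M(b_n,Z_n)<\infty.
\]

STEP 2. \emph{Low frequencies.} The measures
\[
\mu_n=\sum_k\min(|k|,n)|\hat b_n(k)|^2\delta_{|k|/n}
\]
have mass $[b_n]_n^2\le C$. We may assume that they converge weakly on $[0,\infty]$ to a measure $\mu$. Put $\sigma^2=\mu(\{0\})$ and choose integers $N_n\ge1$ with $N_n=o(n)$ and $\mu_n([0,N_n/n])\to\sigma^2$. Let $\ell_n$ be the part of the Fourier series of $b_n$ with $|k|\le N_n$. The operator $A_R$ multiplies $\hat b_n(k)$ by $K_\infty(2Rk/n)$. Hence
\[
\lim_{n\to\infty}[A_Rb_n-\ell_n]_n^2=\int_{(0,\infty)}K_\infty(2Rs)^2\mu(\mathrm ds)=:\eps_R^2,\qquad\lim_{R\to\infty}\eps_R=0.
\]
Fix $R$ and put $g_n=b_n-A_Rb_n$ and $e_n=g_n^2+(\tau(Z_n)^2)_*$. By \eqref{eq:AR} we have $\int e_n\le CR^2$. We split
\[
W(b_n,Z_n)=\bar S(\ell_n)+W(g_n,Z_n)+\bar S(A_Rb_n-\ell_n).
\]
The symbol $a_2=(\e^{\i t(g_n+Z_n)})_*$ satisfies $|a_2-1|^2\le Ce_n$. So Lemma~\ref{lem:dec}(2), with $a_1=\e^{\i t\ell_n}$, and \eqref{eq:DE} give
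\begin{equation}\label{eq:step2}
\limsup_n\Big|\E\,\e^{\i tW(b_n,Z_n)}-\e^{-\sigma^2t^2/2}\,\E\,\e^{\i tW(g_n,Z_n)}\Big|\le|t|\eps_R.
\end{equation}
With $G_n=g_n+\tau(Z_n)$, it follows from \eqref{eq:var} and \eqref{eq:fourier} that the covariance of $S(\ell_n)$ and $S(G_n)$ is at most $[\ell_n]_n(N_n/n)^{1/2}\langle G_n^2\rangle^{1/2}$ in modulus. This tends to zero, and therefore
\begin{equation}\label{eq:step2V}
\big|V^{1/2}-(\sigma^2+V_R)^{1/2}\big|\le\eps_R.
\end{equation}

STEP 3. \emph{Separation in space.} Keep $R$ fixed and put $g^j=b^j-A_Rb^j$. Then $g_n(y_{n,j}+\cdot)\to g^j$ locally uniformly. Let $U_{n,M}$ be the union of the \emph{windows} $y_{n,j}+[-M,M]$ with $j\le M$. By \eqref{eq:young},
\[
\int_{U_{n,M}}e_n\d x\to E_M:=\sum_{j\le M}\int_{-M}^M\big((g^j)^2+(\tau(Z^j)^2)_*\big)\d x,
\]
and $E_M$ increases to a finite limit $E$. Choose $M_n\to\infty$ so slowly that $\int_{U_{n,M_n}}e_n\to E$, and let $\Omega_n$ be the complement of $U_{n,M_n}$.

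For a set $B$, let $W_n^B$, $V_n^B$ and $\Lambda_n^B$ be the objects attached to the pair $(g_n\1_B,Z_n\1_B)$. Both $W_n^B$ and $\Lambda_n^B$ are additive in $B$. For fixed $M$ we partition $\TT_n$ into the windows of $U_{n,M}$, the set $\Omega_n$, and the rest $B_n=U_{n,M_n}\setminus U_{n,M}$. As $n\to\infty$, the following holds.
\begin{itemize}
\item[(a)] On the $j$-th window the three objects converge to those of the pair $(g^j\1_{[-M,M]},Z^j\1_{[-M,M]})$. This follows from \eqref{eq:young}, Lemma~\ref{lem:local} and \eqref{eq:var}.
\item[(b)] Lemma~\ref{lem:diffuse} applies to $(g_n\1_{\Omega_n},Z_n\1_{\Omega_n})$. This follows from $(\ast)$, because $|g_n(x)|$ is at most the sum of the absolute values of the jumps of $b_n$ within distance $R$ of $x$.
\item[(c)] The distances between the windows, and from the windows to $\Omega_n$, diverge. By repeated use of Lemma~\ref{lem:dec}(1), the characteristic function of the sum of their contributions factorizes up to $o(1)$. By \eqref{eq:var} and \eqref{eq:K}, their truncated variances add up to that of their union, up to $o(1)$.
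\item[(d)] We have $\M(g_n\1_{B_n},Z_n\1_{B_n})\le\int_{B_n}e_n\to E-E_M$. By \eqref{eq:basic}, the contributions of $B_n$ to all three objects vanish when $n\to\infty$ and then $M\to\infty$. The same bound $E-E_M$ controls the parts of the pairs $(g^j,Z^j)$ that are left out in (a).
\end{itemize}
Let $n\to\infty$ and then $M\to\infty$. We find that
\[
\Lambda_n^{\Omega_n}\to\Lambda',\qquad V_n^{\Omega_n}\to V_R':=V_R-\sum_jV(g^j,Z^j).
\]
In particular, $\Lambda'$ is a positive measure. The integrand in the definition of $\Psi$ is bounded, continuous and $O(|u|^3)$ at zero, and $\int\tau^2\d\Lambda_n^{\Omega_n}\le C$. Hence (b) gives $\E\exp(\i tW_n^{\Omega_n})\to\exp\Psi_{V_R',\Lambda'}(t)$, and we conclude that
\begin{equation}\label{eq:step3}
\E\,\e^{\i tW(g_n,Z_n)}\to\exp\big(\Psi_{V_R',\Lambda'}(t)\big)\prod_j\E\,\e^{\i tW(g^j,Z^j)}.
\end{equation}
Characteristic functions are bounded by one, so $\operatorname{Re}\Psi_{V_R',\Lambda'}\le0$. Dividing by $t^2$ and letting $t\to\infty$ shows that $V_R'\ge\int\tau^2\d\Lambda'$.

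STEP 4. \emph{The limit $R\to\infty$.} We have $W(b^j,Z^j)-W(g^j,Z^j)=\bar S(A_Rb^j)$. By \eqref{eq:AR} and dominated convergence, $\sum_j[A_Rb^j]_\infty^2\to0$. So the product in \eqref{eq:step3} tends to $\prod_j\E\,\e^{\i tW(b^j,Z^j)}$, and $\sum_jV(g^j,Z^j)\to\sum_jV(b^j,Z^j)$. By \eqref{eq:step2V} it follows that $\sigma^2+V_R'\to V'$, and in particular $V'\ge\int\tau^2\d\Lambda'$. Inserting \eqref{eq:step3} into \eqref{eq:step2} and letting $R\to\infty$ proves \eqref{eq:limit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}, part 3]
Let $\mathcal C$ be the set of limit laws of $X_n^{(\gamma_n)}(h_n)-c_n'$ with $h_n$ supported in $|x|\le n^{2/3}$. It is closed under shifts and, by a diagonal argument, under weak limits.

Let $Y^1,\dots,Y^J$ be markings of $\RR$ that vanish outside $[-M,M]$, where $M$ is an integer. Let $h_n^j$ be a function that has, on each interval $[k/n,(k+1)/n)$, the same distribution as $Y^j$ has on this interval times $[0,1]$. Then $1-\gamma_n+\gamma_n\e^{\i th_n^j}\to(\e^{\i tY^j})_*$ weak$^*$. Take $h_n=\sum_jh_n^j(\cdot-j\sqrt n)$. Lemmas~\ref{lem:local} and \ref{lem:dec}(1) show that the law of the independent sum $\sum_jS(Y^j)$ belongs to $\mathcal C$.

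The shifts of such laws form a family that is closed under convolution. Its closure contains the law of $\sum_jW(b^j,Z^j)$. To see this, keep finitely many terms, replace $b^j$ by $b^j-A_Rb^j\in L^2$, cut off to $[-M,M]$, and use \eqref{eq:AR} and \eqref{eq:basic}.

The closure also contains the compound Poisson law with rate $\lambda$ and jump law $\nu$. Indeed, let $Y(x,\cdot)$ have law $\nu$ for $x\in[0,\lambda/J]$ and vanish for other $x$. Then
\[
\E\,\e^{\i tS(Y)}=1+\frac\lambda J\int(\e^{\i tu}-1)\nu(\mathrm du)+O(J^{-2}),
\]
and we take $J$ independent copies and let $J\to\infty$. Every infinitely divisible law is a limit of compound Poisson laws, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:crit}]
By \eqref{eq:negl} and \eqref{eq:cell}, the largest weight of a cell tends to zero. So all local limits $(b^j,Z^j)$ vanish, and in the tight case the limit in \eqref{eq:limit} is $\mathcal I(V,\Lambda)$.

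Suppose that $V(b_n,Z_n)$ and $\Lambda(Z_n)$ converge. Then $W(b_n,Z_n)$ is tight, by the argument following \eqref{eq:bounds}. By Theorem~\ref{th:main}, all its limit points have the law of $\mathcal I(V,\Lambda)$.

Suppose conversely that $S(Y_n)-c_n'$ converges. Then \eqref{eq:tight} holds. Every subsequence has a further subsequence along which $(V(b_n,Z_n),\Lambda(Z_n))$ converges to some $(V,\Lambda)$, and $\mathcal I(V,\Lambda)$ is a shift of the given limit. This determines $(V,\Lambda)$, so the whole sequence converges.
\end{proof}

\subsection{A fixed test function}

If $g$ is supported in $[-n/4,n/4]$, then $K_n(x-y)^2\le C|x-y|^{-2}$ wherever $g(x)\neq g(y)$. Hence
\begin{equation}\label{eq:H}
[g]_n\le C\sigma_g.
\end{equation}
This also holds for $n=\infty$, and $\sigma_g$ is invariant under dilations.

\begin{proof}[Proof of Theorem \ref{th:fixed}]
Put $h_n=f(\cdot/L_n)$ and $Y_n=h_n\1_{\omega\le\gamma_n}$.

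CASE 1. Let $L_n(1-\gamma_n)\to\kappa$, so that $\gamma_n\to1$. Suppose first that $X_n-c_n$ is tight for some $c_n$. By Theorem~\ref{th:main} and Lemma~\ref{lem:median}, the quantities $\|\tilde b_n\|_{1/2}$, $\|b_n-\tilde b_n\|_{L^2}$ and $\gamma_n\int\tau(h_n-b_n)^2$ are bounded. After rescaling,
\[
\int_{|x|\le n/2L_n}\tau\big(f(x)-\tilde b_n(L_nx)\big)^2\d x=O(1/L_n).
\]
So $\tilde b_n(L_n\cdot)\to f$ almost everywhere along a subsequence. By Douglas' formula,
\[
\|\tilde b_n\|_{1/2}^2=\iint_{\TT_n^2}\frac{|\tilde b_n(x)-\tilde b_n(y)|^2}{4n^2\sin^2(\pi(x-y)/n)}\d x\d y\ge\iint_{[-n/2,n/2]^2}\frac{|\tilde b_n(x)-\tilde b_n(y)|^2}{4\pi^2|x-y|^2}\d x\d y.
\]
Rescaling and Fatou's lemma give $\sigma_f<\infty$. As $f$ has compact support, it is then also in $L^2$.

Now let $f\in H^{1/2}$. By \eqref{eq:varthin} and \eqref{eq:H}, $\Var X_n\le C(\|f\|_{L^2}^2+\sigma_f^2)$. The right-hand side of \eqref{eq:L} is continuous in $f$ for this norm. By mollification we may therefore assume that $f\in C_c^\infty$.

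In that case $(Y_n)$ is locally negligible. For $\gamma_n>1/2$ we have $|b_n-h_n|\le C/L_n$, and both functions vanish outside a set of measure $O(L_n)$. Since $Z_n=h_n-b_n-h_n\1_{\omega>\gamma_n}$, the measure $\Lambda(Z_n)$ converges to the image of $\kappa\d x$ under $-f$. For large $n$,
\[
b_n+\tau(Z_n)=h_n+\big(b_n-h_n-\tau(b_n)\big)\1_{\omega>\gamma_n}.
\]
The series \eqref{eq:fourier} for $[h_n]_n^2$ is a Riemann sum that converges to $\sigma_f^2$. So \eqref{eq:var} gives $V(b_n,Z_n)\to\sigma_f^2+\kappa\int\tau(f)^2$. Finally,
\[
\E X_n-\langle b_n+\tau(Z_n)\rangle=\langle Z_n-\tau(Z_n)\rangle\to-\kappa\int(f-\tau(f))\d x.
\]
Theorem~\ref{th:crit} now yields \eqref{eq:L}, since $\E X_n=\gamma_nL_n\int f$.

CASE 2. Let $s_n\to\infty$. For $f\in L^2$ write
\[
X_n-\E X_n=\gamma_n\bar S(h_n)+S\big(h_n(\1_{\omega\le\gamma_n}-\gamma_n)\big).
\]
The last term has variance $s_n^2\int f^2$. Given the points, it is a sum of independent centered variables with total variance $s_n^2L_n^{-1}S(h_n^2)$. If $f$ is bounded, these variables are bounded, and $L_n^{-1}S(h_n^2)\to\int f^2$ in probability by \eqref{eq:var}. The classical CLT, applied conditionally, gives
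\begin{equation}\label{eq:case2}
\E\,\e^{\i t(X_n-\E X_n)/s_n}=\e^{-t^2\|f\|_{L^2}^2/2}\,\E\,\e^{\i t\gamma_n\bar S(h_n)/s_n}+o(1).
\end{equation}
Approximating $f$ by bounded functions in the last term extends \eqref{eq:case2} to all $f\in L^2$. If $f\in H^{1/2}$, then $\bar S(h_n)$ has bounded variance by \eqref{eq:H}, and the result follows.
\end{proof}

\begin{proof}[Proof of \eqref{eq:example}]
Here $\gamma_n\to1$ and $s_n^2\sim\kappa L_n^{2p}$. Put $g_M(x)=|x|^{-p}\chi(x/M)$, so that $L_n^{-p}h_n=g_{L_n}$. By \eqref{eq:case2} it suffices to show that $\bar S(g_{L_n})\tod W(|x|^{-p},0)$. For $M\le M'\le2M$ we have $g_{M'}-g_M=M^{-p}\phi(\cdot/M)$, with $\phi$ in a bounded subset of $C_c^\infty$. Summing \eqref{eq:H} over dyadic scales gives $[g_{L_n}-g_M]_n\le CM^{-p}$ for $M\le L_n$. In the same way, with Fatou's lemma, $[\,|x|^{-p}-g_M]_\infty\le CM^{-p}$. Apply Lemma~\ref{lem:local} to $g_M$ and let $M\to\infty$.
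\end{proof}

\section{Proof of Theorem \ref{th:univ}}\label{sec:univ}

We compare the kernels in trace norm. Unfolding was used to compare cumulants in \cite{La1}, and trace norms to compare counting functions in \cite{CT}. We need a bound that is uniform over all markings.

\begin{lemma}\label{lem:compare}
Let $K$ and $K'$ be trace class operators with $0\le K,K'\le I$, and let $\|a\|\le1$. Then
\[
|\det(I+(a-I)K)-\det(I+(a-I)K')|\le6\|K-K'\|_1.
\]
\end{lemma}
\begin{proof}
By compressing to finite dimensional subspaces, it suffices to treat matrices. Put $v=a-I$ and write a convex combination of $K$ and $K'$ as $B^2$ with $0\le B\le I$. The matrix $H=I+BvB=(I-B^2)+BaB$ is a contraction, by the Cauchy--Schwarz inequality. Moreover,
\[
\adj(I+vB^2)=(\det H)I-vB\adj(H)B,
\]
and this has norm at most $3$. So along the segment from $K$ to $K'$ the derivative of the determinant is at most $3\|v\|\|K-K'\|_1$ in modulus.
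\end{proof}

We use the following outcome of the steepest descent analysis in \cite{DKMVZ}; see \cite[Sec.~6.4]{Ku} for an exposition in the one-cut case. For $\lambda$ and $\mu$ near $\lambda_0$, the correlation kernel of the eigenvalues is
\begin{equation}\label{eq:RH}
\frac1{2\pi\i(\lambda-\mu)}\begin{pmatrix}-\e^{\i\pi nF(\mu)}&\e^{-\i\pi nF(\mu)}\end{pmatrix}\Gamma_n(\mu)^{-1}\Gamma_n(\lambda)\begin{pmatrix}\e^{-\i\pi nF(\lambda)}\\\e^{\i\pi nF(\lambda)}\end{pmatrix}.
\end{equation}
The matrix $\Gamma_n$ has determinant one, and it is analytic and bounded uniformly in $n$ in a fixed disc around $\lambda_0$. It is the product of the small-norm matrix, the global parametrix continued from the upper half-plane, and a constant diagonal unitary matrix.

\begin{proof}[Proof of Theorem \ref{th:univ}]
In the variable $u=x/n$, the kernels of all three processes have the following form near the origin:
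\begin{equation}\label{eq:form}
\frac{\sin\pi n(u-v)}{\pi(u-v)}+\sum_{s,s'=\pm1}\e^{\i\pi n(su+s'v)}B_n^{s,s'}(u,v),
\end{equation}
where the $B_n^{s,s'}$ are analytic and uniformly bounded in a fixed bidisc. For the sine process they vanish. For the CUE this holds because $1/\sin\pi z-1/\pi z$ is analytic at $0$. For the unitary ensemble, let $G$ be the analytic inverse of $F$ near $\lambda_0$. The matrix
\[
\frac{(u-v)\sqrt{G'(u)G'(v)}}{G(u)-G(v)}\,\Gamma_n(G(v))^{-1}\Gamma_n(G(u))-I
\]
is analytic and uniformly bounded in a bidisc, and vanishes for $u=v$. Its quotient by $u-v$ is thus analytic and uniformly bounded in a smaller bidisc. Now \eqref{eq:form} follows from \eqref{eq:RH}.

Expand $B_n^{s,s'}$ in its Taylor series. On $L^2([-\rho,\rho])$, the kernel $u^jv^k$ has trace norm at most $2\rho^{j+k+1}$. By Cauchy's estimates, the sum in \eqref{eq:form} therefore has trace norm $O(\rho)$ for small $\rho$. Take $\rho=r_n/n$. For each of the three processes, $\E\,\e^{\i tS(Y_n)}=\det(I+(a-I)K)$, where $K$ is its kernel restricted to $[-\rho,\rho]$ and $a(u)=(\e^{\i tY_n})_*(nu)$. By Lemma~\ref{lem:compare}, the three characteristic functions differ by $O(r_n/n)$, uniformly in $t$ and $Y_n$. Hence, for any centering, tightness and limit laws are the same for the three processes.
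\end{proof}

\begin{rem}
In Theorem~\ref{th:fixed} one may also use the linear rescaling $n\psi(\lambda_0)(\lambda_l-\lambda_0)$, as in \cite{La2}. This replaces $f$, also in the centering, by $f_n=f\circ\Phi_n$, where $\Phi_n$ tends smoothly to the identity on compact sets. If $f\in H^{1/2}$, then $f_n\to f$ in $H^{1/2}$: this is clear for smooth $f$, and the compositions are uniformly bounded on $H^{1/2}$. The difference is then negligible by \eqref{eq:varthin} and \eqref{eq:H}. The proof of necessity only requires that $f_n\to f$ in measure, which holds for every measurable $f$.
\end{rem}

\end{document}
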